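\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\ep{\varepsilon}
\def\C{\mathcal{C}}
\def\bC{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\one{\mathbf{1}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the weak approximation of the\\ complex Brownian sheet from a L\'evy sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardina, M\'arquez and Quer-Sardanyons showed that rescaled integrals of the complex exponential of a L\'evy sheet converge in law, in the uniform topology, to a complex Brownian sheet. We give a short and self-contained proof under the same hypotheses, by the method of moments. A single estimate for points on a line yields tightness and reduces every moment to a sum over pairings, whose limit follows by dominated convergence.
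\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $N$ be a standard Poisson process in the plane and fix $S,T>0$. By a theorem of Bardina and Jolis \cite{BJ}, the Brownian sheet is the limit in law, as $\ep\to0$, of the continuous random fields
\[
\ep\int_0^{\frac t\ep}\int_0^{\frac s\ep}\sqrt{xy}\,(-1)^{N(x,y)}\,dx\,dy,
\qquad (s,t)\in[0,S]\times[0,T].
\]
This is a planar version of Stroock's approximation of Brownian motion \cite{Stroock}, whose approximating processes go back to the work of Kac \cite{Kac} on the telegrapher's equation. An extension to any number of parameters is given in \cite{BJR}, and complex-valued versions with one parameter are given in \cite{B,BR1}.

Bardina, M\'arquez and Quer-Sardanyons \cite[Thm.~1.1]{BMQ} replaced $(-1)^N$ by the complex exponential of a general L\'evy sheet. The purpose of this note is to give a simpler proof of their result, which reads as follows.

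\begin{theorem}\label{thm:main}
Let $L$ be a L\'evy sheet with exponent $\Psi=a+ib$, and let $\theta\in(0,2\pi)$ satisfy $a(\theta)a(2\theta)\neq0$. For $\ep>0$ and $(s,t)\in[0,S]\times[0,T]$, put
\begin{equation}\label{eq:X}
X_\ep(s,t):=\ep K\int_0^{\frac t\ep}\int_0^{\frac s\ep}\sqrt{xy}\,e^{i\theta L(x,y)}\,dx\,dy,
\qquad K:=\frac{a(\theta)^2+b(\theta)^2}{\sqrt2\,a(\theta)}.
\end{equation}
Then $X_\ep$ converges in law in $\C([0,S]\times[0,T];\bC)$, as $\ep\to0$, to a complex Brownian sheet.
\end{theorem}

In \cite{BMQ}, tightness comes from a fourth moment estimate. The 576 orderings of four points in the plane are reduced to 24 diagrams and then to four cases, each with its own bounds. The limit is identified through a characterization of the complex Brownian sheet by strong martingales. This requires $L^2$ estimates for the first and second conditional moments of the increments, and a computation of the limiting variance by repeated use of l'H\^opital's rule. The theorem is applied in \cite{BMQ} to the stochastic heat equation and in \cite{BR2} to the fractional Brownian sheet. We know of no other proof.

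Our strategy is to compute the limits of all moments at once, which needs neither martingales nor a classification of planar configurations. A moment of order $m$ is an integral over $m$ points of the plane, each carrying a sign. Away from the axes, the integrand is bounded by a function of the abscissas times a function of the ordinates. A counting argument on the line (Lemma~\ref{lem:line}) bounds the integrals of these two functions, and this gives tightness. The same argument shows that a configuration matters in the limit only if its abscissas come in neighbouring pairs of opposite signs, and so do its ordinates. If the two pairings differ, the integrand tends to zero. If they agree, it factorizes in the limit and produces the Gaussian moments. The constant $K$ comes from the integral of $e^{-a(\theta)|u|+ib(\theta)u}$ over $\R$.

Two devices in the tightness part are taken from earlier work, and we reprove both. The first is to keep only the contribution of two strips along the axes (Lemma~\ref{lem:strips}). Bardina and Rovira do this for L\'evy sheets in \cite[Lem.~4.3]{BR2}, and estimates of the same kind appear in \cite[Sec.~4]{BJQ} and \cite[Sec.~5]{BMQ}. The second is the reduction to rectangles $(s,s']\times(t,t']$ with $s'\le2s$ and $t'\le2t$, for which see Bardina, Jolis and Tudor \cite[Lem.~3.2]{BJT}. In those papers the devices serve to obtain upper bounds. Moreover, the bound of order $m$ in \cite{BR2} assumes that $a(\theta)a(2\theta)\cdots a(m\theta)\ne0$. This may fail under the hypotheses of Theorem~\ref{thm:main}, for instance when $L=N$ and $\theta=2\pi/3$. What we add is Lemma~\ref{lem:line}, which needs no such assumption and singles out the paired configurations, together with the evaluation of their contribution. The only outside results we use are textbook ones: Kolmogorov's tightness criterion, Prohorov's theorem, the method of moments and the Cram\'er--Wold theorem.

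Section~\ref{sec:prel} fixes the notation and gives the formula for the moments. Tightness is proved in Section~\ref{sec:tightness}, and the limit is identified in Section~\ref{sec:iden}.

\section{Preliminaries}
\label{sec:prel}

A rectangle is a set $R=(s,s']\times(t,t']$ with $0\le s<s'$ and $0\le t<t'$. We write $|R|$ for its area, and $|I|$ for the length of an interval $I$. The increment of a field $Y$ over $R$ is
\[
\Delta_RY:=Y(s',t')-Y(s,t')-Y(s',t)+Y(s,t).
\]
A step function is a finite sum $f=\sum_kc_k\one_{R_k}$, with $c_k\in\bC$ and rectangles $R_k\subset[0,S]\times[0,T]$. For such $f$ we set $Y(f):=\sum_kc_k\Delta_{R_k}Y$ and $\|f\|^2:=\int|f|^2$.

A complex Brownian sheet is a field $W=W^1+iW^2$, where $W^1$ and $W^2$ are independent, continuous, centered Gaussian fields with covariance $(s\wedge s')(t\wedge t')$. In particular,
\begin{equation}\label{eq:W}
\re W(f)=W^1(\re f)-W^2(\im f)\quad\text{has law }\mathcal N(0,\|f\|^2).
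\end{equation}

\begin{definition}
A L\'evy sheet with exponent $\Psi$ is a real random field $L$ on $\R_+^2$, continuous in probability and null on the axes, whose increments over disjoint rectangles are independent and satisfy
\[
\E\big[e^{i\xi\Delta_RL}\big]=e^{-|R|\Psi(\xi)},\qquad\xi\in\R.
\]
\end{definition}

We take a jointly measurable version of $L$, so that \eqref{eq:X} makes sense. By the L\'evy--Khintchine formula, $\Psi(0)=0$, the real part $a$ is even and nonnegative, and the imaginary part $b$ is odd. Also, $a(\xi)=0$ means that $|\E[e^{i\xi L(1,1)}]|=1$, that is, $e^{i\xi L(1,1)}$ is almost surely constant. Hence
\begin{equation}\label{eq:group}
a(\xi)=a(\xi')=0\quad\Longrightarrow\quad a(\xi-\xi')=0.
\end{equation}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and $n:=\ep^{-2}$, which need not be an integer. Given integers $p,q\ge0$ with $m:=p+q\ge1$, we attach to each index $j\in\{1,\dots,m\}$ a sign: $\sigma_j:=1$ if $j\le p$, and $\sigma_j:=-1$ if $j>p$. For $\bx,\by\in(0,\infty)^m$, define
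\begin{equation}\label{eq:Phi}
h:=\sum_{j=1}^m\sigma_j\one_{(0,x_j]\times(0,y_j]},
\qquad
\Phi_n(\bx,\by):=\exp\Big(-n\int_{\R_+^2}\Psi(\theta h)\Big).
\end{equation}

\begin{lemma}\label{lem:formula}
Let $f$ be a step function and $g(x,y):=K\sqrt{xy}\,f(x,y)$. Then
\begin{equation}\label{eq:moment}
\E\Big[X_\ep(f)^p\,\overline{X_\ep(f)}^{\,q}\Big]
=n^m\iint\Phi_n(\bx,\by)\prod_{j\le p}g(x_j,y_j)\prod_{j>p}\overline{g(x_j,y_j)}\;d\bx\,d\by.
\end{equation}
\end{lemma}

\begin{proof}
The field $L_n(x,y):=L(x/\ep,y/\ep)$ is a L\'evy sheet with exponent $n\Psi$, and a change of variables gives $X_\ep(f)=n\int g\,e^{i\theta L_n}$. The horizontal and vertical lines through the points $(x_j,y_j)$ cut out finitely many disjoint rectangles $Q$, on each of which $h$ takes a constant value $h_Q$. We have $\sum_j\sigma_jL_n(x_j,y_j)=\sum_Qh_Q\Delta_QL_n$, so by independence
\[
\E\Big[e^{i\theta\sum_j\sigma_jL_n(x_j,y_j)}\Big]=\prod_Qe^{-n|Q|\Psi(\theta h_Q)}=\Phi_n(\bx,\by).
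\]
Now \eqref{eq:moment} follows from Fubini's theorem.
\end{proof}

\section{Tightness}
\label{sec:tightness}

We use Kolmogorov's criterion \cite[Thm.~1.4.7]{Kunita}: a family of continuous random fields $Y$ on $[0,S]\times[0,T]$, null at the origin, is tight if $\E[|Y(z)-Y(z')|^\alpha]\le C|z-z'|^\beta$ for all $z,z'$, with constants $C,\alpha>0$ and $\beta>2$ common to the whole family.

\begin{proposition}\label{prop:tight}
For every even $m\ge2$ there is a constant $C$, depending only on $m$, $\theta$ and $\Psi$, such that every rectangle $R\subset[0,S]\times[0,T]$ satisfies
\begin{equation}\label{eq:tight}
\sup_{\ep>0}\E\big[|\Delta_RX_\ep|^m\big]\le C|R|^{m/2}.
\end{equation}
Consequently, the laws of $\{X_\ep\}_{\ep>0}$ are tight in $\C([0,S]\times[0,T];\bC)$.
\end{proposition}

The proof rests on two lemmas. They hold for all $p,q$ and will be used again in Section~\ref{sec:iden}.

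Discarding a null set, we only consider vectors $\bx\in(0,\infty)^m$ with distinct coordinates, and likewise for $\by$. List the coordinates as $x_{(1)}>\dots>x_{(m)}$ and put $x_{(m+1)}:=0$. Let $\nu_k$ be the sum of the signs attached to the $k$ largest coordinates, so that $\nu_0=0$ and $\nu_k-\nu_{k-1}=\pm1$. Define
\[
D(\bx):=\sum_{k=1}^ma(\theta\nu_k)\,\big(x_{(k)}-x_{(k+1)}\big).
\]
We call $\bx$ \emph{paired} if $m$ is even and $\nu_2=\nu_4=\dots=\nu_m=0$. In that case $x_{(2k-1)}$ and $x_{(2k)}$ carry opposite signs for each $k$, and we call them \emph{partners}. Paired vectors exist only if $p=q$, and they satisfy
\begin{equation}\label{eq:Dpaired}
D(\bx)=a(\theta)\sum_{k=1}^p\big(x_{(2k-1)}-x_{(2k)}\big).
\end{equation}

\begin{lemma}\label{lem:strips}
If $x_j\ge s>0$ and $y_j\ge t>0$ for all $j$, then
\[
|\Phi_n(\bx,\by)|\le e^{-\frac{nt}2D(\bx)}\,e^{-\frac{ns}2D(\by)}.
\]
\end{lemma}

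\begin{proof}
We have $h=\nu_k$ on $(x_{(k+1)},x_{(k)}]\times(0,t]$. Since $a\ge0$, it follows that $\int a(\theta h)\ge tD(\bx)$. By symmetry, $\int a(\theta h)\ge sD(\by)$. Insert the average of these two inequalities in $|\Phi_n|=\exp(-n\int a(\theta h))$.
\end{proof}

\begin{lemma}\label{lem:line}
There is a constant $C$, depending only on $m$, $\theta$ and $\Psi$, such that for every bounded interval $I\subset(0,\infty)$ and every $\lambda>0$,
\begin{align}
\int_{I^m}e^{-\lambda D(\bx)}\,d\bx&\le C\lambda^{-m/2}|I|^{m/2},\label{eq:all}\\
\int_{I^m}e^{-\lambda D(\bx)}\,\one_{\{\bx\text{ is not paired}\}}\,d\bx&\le C\lambda^{-(m+1)/2}|I|^{(m-1)/2}.\label{eq:unpaired}
\end{align}
\end{lemma}

\begin{proof}
Fix one of the $m!$ orders of the coordinates. This determines $\nu_1,\dots,\nu_m$. Call $k\in\{1,\dots,m\}$ \emph{damped} if $a(\theta\nu_k)>0$ and \emph{free} otherwise, and let $r$ be the number of damped indices. Let $c$ be the smallest positive number among $a(\theta),a(2\theta),\dots,a(m\theta)$.

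Integrate successively in $x_{(1)},x_{(2)},\dots,x_{(m)}$. The $k$th integration gives a factor at most $|I|$. If $k$ is damped, this factor is also at most $(c\lambda)^{-1}$. So the chosen order contributes at most
\[
\min\big(|I|,(c\lambda)^{-1}\big)^r\,|I|^{m-r}\le(c\lambda)^{-\gamma}|I|^{m-\gamma}
\qquad\text{for every }\gamma\in[0,r].
\]
It therefore suffices to show that $2r\ge m$, with equality only if $\bx$ is paired. We can then take $\gamma=m/2$ for \eqref{eq:all} and $\gamma=(m+1)/2$ for \eqref{eq:unpaired}.

Since $a(\pm\theta)>0$, the index $1$ is damped and, by \eqref{eq:group}, no two consecutive indices are free. Thus $k\mapsto k-1$ maps the free indices injectively into the damped ones, which gives $m-r\le r$. If equality holds, then $m$ is even and every damped index is followed by a free one. The two types then alternate, so the free indices are $2,4,\dots,m$. If $\nu_{2k-2}=0$, then $\nu_{2k}\in\{-2,0,2\}$, and the values $\pm2$ are excluded because $2k$ is free and $a(\pm2\theta)>0$. By induction, $\nu_2=\dots=\nu_m=0$.
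\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Write $R=I\times J$, with $I=(s,s']$ and $J=(t,t']$. Suppose first that $s'\le2s$ and $t'\le2t$, so that $\sqrt{xy}\le2\sqrt{st}$ on $R$. Apply \eqref{eq:moment} with $f=\one_R$ and $p=q=m/2$. By Lemma~\ref{lem:strips} and \eqref{eq:all},
\[
\E\big[|\Delta_RX_\ep|^m\big]
\le C\big(n\sqrt{st}\big)^m\Big(\frac{|I|}{nt}\Big)^{m/2}\Big(\frac{|J|}{ns}\Big)^{m/2}
=C|R|^{m/2}.
\]

In general, split $I$ into the intervals $I_k:=I\cap(2^{-k-1}s',2^{-k}s']$, $k\ge0$. They satisfy $|I_k|\le2^{-k}|I|$: this is clear for $k=0$, and for $k\ge1$ the interval $I_k$ is empty unless $|I|>s'/2$. Split $J$ in the same way. The first case applies to every nonempty $I_k\times J_l$, so Minkowski's inequality gives
\[
\|\Delta_RX_\ep\|_{L^m(\Omega)}\le\sum_{k,l\ge0}\|\Delta_{I_k\times J_l}X_\ep\|_{L^m(\Omega)}
\le C|R|^{1/2}\sum_{k,l\ge0}2^{-(k+l)/2}.
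\]
This proves \eqref{eq:tight}.

Finally, $X_\ep$ is null on the axes. Hence $X_\ep(z)-X_\ep(z')$ is a signed sum of at most two increments, over rectangles of area at most $\max(S,T)|z-z'|$. Taking $m=6$, we obtain $\E[|X_\ep(z)-X_\ep(z')|^6]\le C'|z-z'|^3$ with $C'$ independent of $\ep$, and Kolmogorov's criterion applies.
\end{proof}

\section{Limit identification}
\label{sec:iden}

The next proposition says that the moments of $X_\ep(f)$ converge to those of a complex Gaussian variable. It will determine the law of every limit point of $\{X_\ep\}$ as $\ep\to0$.

\begin{proposition}\label{prop:moments}
Let $f$ be a step function that vanishes outside $I^2$, where $I=[\delta,1/\delta]$ for some $\delta\in(0,1)$. Then, for all integers $p,q\ge0$ with $p+q\ge1$,
\[
\lim_{\ep\to0}\E\Big[X_\ep(f)^p\,\overline{X_\ep(f)}^{\,q}\Big]=
\begin{cases}
p!\,\big(2\|f\|^2\big)^p&\text{if }p=q,\\
0&\text{if }p\ne q.
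\end{cases}
\]
\end{proposition}

\begin{proof}
We let $n\to\infty$ in \eqref{eq:moment}, in four steps.

\smallskip

\emph{Step 1: reduction to pairings.}
Use Lemma~\ref{lem:strips} with $s=t=\delta$ and Lemma~\ref{lem:line} with $\lambda=n\delta/2$. Since $g$ is bounded, the set where $\bx$ or $\by$ is not paired contributes
\[
O\big(n^m\,n^{-(m+1)/2}\,n^{-m/2}\big)=O(n^{-1/2})
\]
to \eqref{eq:moment}. This settles the case $p\ne q$.

Let $p=q$, and denote the points with negative sign by $(x'_j,y'_j):=(x_{p+j},y_{p+j})$. From now on, $j$ runs over $\{1,\dots,p\}$. If $\bx$ and $\by$ are both paired, there are unique permutations $\pi,\rho$ of $\{1,\dots,p\}$ such that $x'_j$ is the partner of $x_{\pi(j)}$ and $y'_j$ is the partner of $y_{\rho(j)}$ for every $j$. The integrand in \eqref{eq:moment} is symmetric in the primed points, so all $p!$ values of $\pi$ contribute equally. Thus
\begin{equation}\label{eq:sum}
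\E\big[|X_\ep(f)|^{2p}\big]=p!\sum_\rho\Lambda_n(\rho)+O(n^{-1/2}),
\end{equation}
where $\Lambda_n(\rho)$ is the contribution of the set $A_\rho$ of those $(\bx,\by)$ whose permutations are $\id$ and $\rho$.

\smallskip

\emph{Step 2: rescaling and domination.}
In $\Lambda_n(\rho)$, substitute
\[
x'_j=x_j+\frac{u_j}n,\qquad y'_j=y_{\rho(j)}+\frac{v_j}n.
\]
The Jacobian $n^{-2p}$ cancels the factor $n^m$, so
\[
\Lambda_n(\rho)=\int_{(I^2\times\R^2)^p}\one_{A_\rho}\,\Phi_n\,
\prod_{j=1}^pg(x_j,y_j)\,\overline{g(x'_j,y'_j)}\;dx_j\,dy_j\,du_j\,dv_j,
\]
where the integrand is zero if some primed point lies outside $I^2$. By Lemma~\ref{lem:strips} and \eqref{eq:Dpaired}, the modulus of the integrand is at most
\[
\|g\|_\infty^{2p}\exp\Big(-\frac{\delta a(\theta)}2\sum_{j=1}^p\big(|u_j|+|v_j|\big)\Big).
\]
This bound is integrable and does not depend on $n$, so we may pass to the limit under the integral sign.

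Accordingly, fix $(x_j,y_j,u_j,v_j)_{j\le p}$. Outside a null set, the $x_j$ are distinct, the $y_j$ are distinct, the $u_j$ and $v_j$ are nonzero, and $g$ is continuous at every $(x_j,y_j)$. Then $\one_{A_\rho}=1$ for all large $n$, and it remains to find the limit of $\Phi_n$. Note that the function $h$ in \eqref{eq:Phi} now depends on $n$.

\smallskip

\emph{Step 3: the case $\rho\ne\id$.}
As $n\to\infty$, the function $h$ converges almost everywhere to
\[
h_\infty(x,y):=\sum_{j:\,\rho(j)\ne j}\one_{(0,x_j]}(x)\Big(\one_{(0,y_j]}(y)-\one_{(0,y_{\rho(j)}]}(y)\Big).
\]
Among the indices in this sum, let $k$ be the one for which $x_k$ is largest. If $x$ is slightly smaller than $x_k$ and $y$ lies strictly between $y_k$ and $y_{\rho(k)}$, then the $k$th term is $\pm1$ and all the others vanish. So $|h_\infty|=1$ on a set of positive area. Fatou's lemma gives $\liminf_n\int a(\theta h)>0$, whence
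\[
|\Phi_n|=\exp\Big(-n\int a(\theta h)\Big)\longrightarrow0.
\]
Therefore $\Lambda_n(\rho)\to0$.

\smallskip

\emph{Step 4: the case $\rho=\id$.}
Let $U_j$ be the interval between $x_j$ and $x'_j$, and let $V_j$ be the interval between $y_j$ and $y'_j$. Their lengths are $|u_j|/n$ and $|v_j|/n$. Almost everywhere we have $\one_{(0,x'_j]}=\one_{(0,x_j]}+\sgn(u_j)\one_{U_j}$, and similarly for $y'_j$. Hence, almost everywhere,
\[
h=-\sum_{j=1}^p\Big(\sgn(u_j)\one_{U_j\times(0,y_j]}+\sgn(v_j)\one_{(0,x_j]\times V_j}+\sgn(u_jv_j)\one_{U_j\times V_j}\Big).
\]
For large $n$, the $U_j$ are pairwise disjoint, and so are the $V_j$. Outside the set $\bigcup_{j,k}U_j\times V_k$, whose area is $O(n^{-2})$, at most one of the indicators above is then nonzero at any point. Since $|h|\le p$ and $\Psi(0)=0$, we get
\[
n\int\Psi(\theta h)=\sum_{j=1}^p\Big(y_j|u_j|\,\Psi(-\theta\sgn u_j)+x_j|v_j|\,\Psi(-\theta\sgn v_j)\Big)+O(n^{-1}).
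\]
As $a$ is even and $b$ is odd, this means that
\[
\Phi_n\longrightarrow\prod_{j=1}^p\kappa(y_ju_j)\,\kappa(x_jv_j),
\qquad\text{where}\quad\kappa(u):=e^{-a(\theta)|u|+ib(\theta)u}.
\]
By the definition of $K$,
\[
\int_\R\kappa(u)\,du=\frac{2a(\theta)}{a(\theta)^2+b(\theta)^2}=\frac{\sqrt2}K.
\]
Since also $g(x'_j,y'_j)\to g(x_j,y_j)$, integrating in $u_j$ and $v_j$ yields
\[
\lim_{n\to\infty}\Lambda_n(\id)
=\bigg(\int_{I^2}|g(x,y)|^2\,\frac{\sqrt2}{Ky}\,\frac{\sqrt2}{Kx}\,dx\,dy\bigg)^p
=\big(2\|f\|^2\big)^p.
\]
Together with \eqref{eq:sum} and Step 3, this proves the proposition.
\end{proof}

To conclude, recall the method of moments \cite[Sec.~30]{Bil}: if every moment of a sequence of real random variables converges to the corresponding moment of a normal law, then the sequence converges to that law.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tight} and Prohorov's theorem, it suffices to show that if $X_\ep$ converges in law to $X$ along some sequence $\ep\to0$, then $X$ has the finite-dimensional distributions of $W$. Such an $X$ is almost surely null on the axes, because the functions with this property form a closed set.

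Let $f$ be as in Proposition~\ref{prop:moments}, and expand the powers of $\re X_\ep(f)=\frac12\big(X_\ep(f)+\overline{X_\ep(f)}\big)$ by the binomial formula. The odd moments tend to zero, and
\[
\E\big[(\re X_\ep(f))^{2p}\big]\longrightarrow
2^{-2p}\binom{2p}p\,p!\,\big(2\|f\|^2\big)^p=\frac{(2p)!}{2^p\,p!}\,\|f\|^{2p}.
\]
These are the moments of $\mathcal N(0,\|f\|^2)$. The map $Y\mapsto\re Y(f)$ is continuous for the uniform norm, so the method of moments and \eqref{eq:W} show that $\re X(f)$ and $\re W(f)$ have the same law.

Now take finitely many points $(s_k,t_k)\in(0,S]\times(0,T]$ and numbers $c_k\in\bC$. Apply the above to $f=\sum_kc_k\one_{(\delta,s_k]\times(\delta,t_k]}$ for small $\delta>0$, and let $\delta\to0$. Since $X$ and $W$ are continuous and null on the axes, the variables
\[
\re\sum_kc_kX(s_k,t_k)\qquad\text{and}\qquad\re\sum_kc_kW(s_k,t_k)
\]
have the same law. As the $c_k$ vary, these expressions run over all real linear combinations of the real and imaginary parts of the two fields at the chosen points. By the Cram\'er--Wold theorem \cite[Sec.~29]{Bil}, $X$ and $W$ have the same finite-dimensional distributions.
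\end{proof}

\end{document}
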